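\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\tp}{\tau_{\partial}}
\newcommand{\gl}{\lambda}
\newcommand{\ulm}{\underline{\lambda}}
\newcommand{\gep}{\epsilon}
\newcommand{\izf}{\int_0^\infty}
\newcommand{\indic}{\mathbf{1}}

\begin{document}
\title[The quasistationary dichotomy]{A short proof of the quasistationary dichotomy for one-dimensional diffusions with killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinsaltz and Evans proved that a killed diffusion on the half-line, conditioned on survival, either converges to a quasistationary distribution or escapes to infinity, provided that the killing rate near infinity stays away from the principal eigenvalue. We give a short proof, based on exchanging two independent paths when they first meet. It needs no hypothesis on the killing rate at infinity and no limit-point condition. It shows that convergence takes place, in total variation, exactly when the principal eigenfunction of the adjoint generator is integrable.
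\end{abstract}

\maketitle

\section{Motivation}

In a Markov model of aging, an individual has a hidden state that moves at random and sets the risk of death. If the distribution of that state among the survivors settles down, the population dies off at an asymptotically constant rate. Steinsaltz and Evans \cite{SE04} offered this as an explanation for the levelling of mortality at advanced ages. In \cite{SE07} they asked when it happens for a diffusion on $\R^+=[0,\infty)$ with a state-dependent killing rate $\kappa$.

The subject begins with Mandl \cite{pM61}, who allowed killing only at $0$. He used the eigenfunction expansion to find the limiting shape $\phi$ of the distribution on bounded intervals. The harder question is how much of the surviving mass lies outside these intervals. For killing at $0$ it was taken up by Collet, Mart\'inez and San Mart\'in \cite{CMSM95}. For general killing, the main theorem of \cite{SE07} is a dichotomy: when $\kappa$ is eventually bounded away from the principal eigenvalue $\ulm$, the conditioned process either converges to a multiple of $\phi$ or escapes to infinity. The proof identifies semigroups on three Banach spaces and extracts subsequential limits by equicontinuity. It then compares the near and far masses by two different recursions, one for high killing and one for low killing.

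Kolb and Steinsaltz \cite{KS12} removed several technical hypotheses and determined which alternative occurs, still keeping $\kappa$ away from $\ulm$ at infinity. Hening and Kolb \cite{HK19} carried the argument of \cite{SE07} over to a singular boundary at $0$. The Lyapunov criteria of Champagnat and Villemonais \cite{CV23} give a different approach, which applies when the convergence is exponentially fast.

Here we control the far mass with one inequality (Lemma \ref{L:exchange}). It implies that the normalized density of the process stays below a fixed multiple of $\phi$ outside a bounded interval. The dichotomy is then dominated convergence if $\phi$ is integrable, and Fatou's lemma if it is not. The behavior of $\kappa$ at infinity never enters, so the proof also covers the critical case $\lim\kappa=\ulm$, which the dichotomies of \cite{SE07,KS12} exclude.

The tools are old. The expansion of the transition density is due to McKean \cite{hM56}, and letting the bottom of the spectrum dominate is Mandl's method. The exchange of two paths at their meeting time comes from Karlin and McGregor \cite{KM59}. The closest use of order arguments that we know is by Ferrari and Rolla \cite{FR15}, who obtain conditional limits for certain countable chains started from a minimal state, assuming that a quasistationary distribution exists. What we add is the bound obtained by weighting the exchanged paths with the principal eigenfunction, which we have not found in the literature.

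\section{Definitions and assumptions}

\subsection{The process}
We use the normalization of \cite{SE07}, in which a change of coordinate has made the diffusion rate equal to $1$. Let $b$ and $\kappa\ge0$ be continuous on $\R^+$, and fix $p_0\in[0,1]$. The unkilled process solves
\[
dX_t=dW_t+b(X_t)\,dt+d\ell_t,
\]
where $W$ is a Brownian motion and $\ell$ is the local time term that reflects $X$ at $0$. We assume that $\infty$ is inaccessible. If $p_0>0$, the process is killed when
\[
\int_0^t\kappa(X_s)\,ds+\frac{2(1-p_0)}{p_0}\,\ell_t
\]
exceeds an independent standard exponential variable. If $p_0=0$, it is killed at rate $\kappa$ and also on hitting $0$, and we exclude the initial distribution $\delta_0$.

At the killing time $\tp$ the process moves to a cemetery $\partial$, where all functions vanish. Thus events such as $\{X_t\le a\}$ and $\{X_t>a\}$ include survival to time $t$. We write $\tau_R$ for the hitting time of $R$, which is infinite if the process dies first, and $\nu(f)$ for $\int f\,d\nu$. The generator acts as
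\[
\mL f=\tfrac12f''+bf'-\kappa f=\tfrac12e^{-B}(e^Bf')'-\kappa f,
\qquad B(x):=2\int_0^xb(y)\,dy,
\]
and we put $m(dx):=e^{B(x)}dx$.

\subsection{Eigenfunctions of the generator}
For real $\gl$, let $\psi_\gl$ solve
\[
\mL\psi_\gl=-\gl\psi_\gl,\qquad \psi_\gl(0)=p_0,\qquad \tfrac12\psi_\gl'(0)=1-p_0 .
\]
Both $\psi_\gl(x)$ and $\psi_\gl'(x)$ are continuous in $(\gl,x)$. Each $\psi_\gl$ is positive just to the right of $0$ and has only simple zeros, so if it is nonnegative then it is strictly positive on $(0,\infty)$. Gronwall's inequality, applied to the vector $(\psi_\gl,\psi_\gl'/\sqrt{1+\gl})$, gives
\begin{equation}\label{E:growth}
|\psi_\gl(x)|\le C_a e^{C_a\sqrt\gl}\qquad(x\le a,\ \gl\ge0).
\end{equation}
By It\^o's formula, in which the initial conditions cancel the local time terms,
\begin{equation}\label{E:mart}
\E_x\bigl[e^{\gl(t\wedge\tau_R)}\psi_\gl(X_{t\wedge\tau_R})\bigr]=\psi_\gl(x)\qquad(x\le R).
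\end{equation}
Letting $R\to\infty$, we get
\begin{equation}\label{E:super}
e^{\gl t}\,\E_x\psi_\gl(X_t)\le\psi_\gl(x)\qquad\text{whenever }\psi_\gl\ge0 .
\end{equation}

Define
\[
\ulm:=\sup\{\gl:\psi_\gl\ge0\},\qquad \psi:=\psi_{\ulm},\qquad \phi:=e^B\psi .
\]
Lemma \ref{L:local} shows that the supremum is finite and attained. The function $\phi$ is the eigenfunction of the adjoint generator called $\phi_{\ulm}$ in \cite{SE07}. Note that $\phi(y)\,dy=\psi(y)\,m(dy)$.

We need the classical expansion of the transition density \cite{hM56}. For completeness, section \ref{sec:tech} derives it from Sturm--Liouville theory on a compact interval.

\begin{Lem}\label{L:expansion}
There is a nonzero measure $\rho$ on $[0,\infty)$, with $\rho([0,\Lambda])=O(\Lambda^3)$ as $\Lambda\to\infty$, such that $\P_x\{X_t\in dy\}=q_t(x,y)\,m(dy)$ for all $x\ge0$ and $t>0$, where
\[
q_t(x,y):=\int e^{-\gl t}\psi_\gl(x)\psi_\gl(y)\,\rho(d\gl).
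\]
\end{Lem}

The kernel $q_t$ is symmetric. By \eqref{E:growth} it is continuous, and hence it is nonnegative everywhere. Our normalizing constant will be
\[
Z_t:=\int e^{-\gl t}\rho(d\gl).
\]

\subsection{Asymptotic properties}
Started from $\nu$, the process \emph{converges} to a probability distribution $\pi$ if $\P_\nu\{X_t\in A\mid\tp>t\}\to\pi(A)$ for every Borel set $A$. It \emph{escapes to infinity} if $\P_\nu\{X_t\le z\mid\tp>t\}\to0$ for every $z$. It \emph{converges to $\phi$ on compacta} if $\P_\nu\{X_t\in A\mid X_t\le z\}\to\int_A\phi\big/\int_0^z\phi$ for every $z>0$ and Borel $A\subset[0,z]$.

\section{Outline of the paper and statement of main results}

\begin{Thm}\label{T:main}
Let the initial distribution $\nu$ have compact support.
\begin{enumerate}
\item If $\izf\phi<\infty$, the process converges in total variation to the distribution $\pi$ with density $\phi/\izf\phi$. This distribution is quasistationary: $\P_\pi\{X_s\in\cdot\}=e^{-\ulm s}\pi$ on $\R^+$.
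\item If $\izf\phi=\infty$, the process escapes to infinity.
\end{enumerate}
\end{Thm}

This contains the dichotomy \cite[Theorem 3.3]{SE07}. That theorem assumes that the generator is in the limit-point case at $\infty$, and that either $\liminf_{z\to\infty}\kappa(z)>\ulm$ or $\limsup_{z\to\infty}\kappa(z)<\ulm$. It gives the integrability criterion under the first of these two inequalities.

The proof of Theorem \ref{T:main} occupies sections \ref{sec:local}, \ref{sec:exchange} and \ref{sec:dichotomy}. The remaining sections recover the known companion results and give an example. The first companion result consists of the criteria of \cite{KS12}.

\begin{Thm}\label{T:which}
If $\liminf_{z\to\infty}\kappa(z)>\ulm$, then $\izf\phi<\infty$. If $\limsup_{z\to\infty}\kappa(z)<\ulm$, then $\izf\phi<\infty$ if and only if $\izf e^{-B}=\infty$.
\end{Thm}

Together with the two theorems above, the next one gives \cite[Theorem 3.4]{SE07} without its limit-point and growth conditions.

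\begin{Thm}\label{T:rate}
Suppose that $\infty$ is a natural boundary and that $K:=\lim_{z\to\infty}\kappa(z)$ exists in $[0,\infty]$. Put $\eta:=\ulm$ if $\izf\phi<\infty$, and $\eta:=K$ otherwise. Then, for compactly supported $\nu$ and $s>0$,
\[
\lim_{t\to\infty}\P_\nu\{\tp>t+s\mid\tp>t\}=e^{-\eta s},
\qquad
\lim_{t\to\infty}\frac{\P_\nu\{\tp>t\}}{\P_1\{\tp>t\}}=\frac{\nu(\psi_\eta)}{\psi_\eta(1)} .
\]
\end{Thm}

Section \ref{sec:ID} recovers \cite[Theorem 3.1]{SE07}, on convergence on compacta from certain initial distributions of unbounded support. We do not revisit the separate case of a compact state space.

\section{Convergence on compacta}

\subsection{The local limit}\label{sec:local}

\begin{Lem}\label{L:local}
The number $\ulm$ is the least point of the support of $\rho$, and $\psi>0$ on $(0,\infty)$. As $t\to\infty$, we have $Z_{t+s}/Z_t\to e^{-\ulm s}$ for $s\ge0$, and
\begin{equation}\label{E:local}
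q_t(x,y)/Z_t\to\psi(x)\psi(y)\quad\text{uniformly on bounded sets.}
\end{equation}
\end{Lem}

\begin{proof}
Let $\gl_0$ be the least point of the support of $\rho$, and consider the probability measures $\rho_t(d\gl):=Z_t^{-1}e^{-\gl t}\rho(d\gl)$. For every $\gep>0$ we have $Z_t\ge c_\gep e^{-(\gl_0+\gep/2)t}$ with $c_\gep>0$. Therefore
\begin{equation}\label{E:laplace}
\int_{(\gl_0+\gep,\infty)}|h|\,d\rho_t\to0\qquad\text{whenever }\int e^{-\gl}|h(\gl)|\,\rho(d\gl)<\infty .
\end{equation}
Now $Z_{t+s}/Z_t=\int e^{-\gl s}d\rho_t$ and $q_t(x,y)/Z_t=\int\psi_\gl(x)\psi_\gl(y)\,d\rho_t$. By \eqref{E:growth} and joint continuity, both limits follow with $\gl_0$ in place of $\ulm$.

Since $q_t\ge0$, the function $\psi_{\gl_0}$ cannot change sign. So it is positive on $(0,\infty)$, and $\gl_0\le\ulm$. Conversely, if $\psi_\gl\ge0$, then \eqref{E:super} and the limit just proved give
\[
\psi_\gl(1)\ge e^{\gl t}\int_0^1q_t(1,y)\psi_\gl(y)\,m(dy)\ge c\,e^{\gl t}Z_t
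\]
for some $c>0$ and all large $t$. The lower bound on $Z_t$ forces $\gl\le\gl_0$. Hence $\ulm=\gl_0$.
\end{proof}

Integrating \eqref{E:local} gives convergence to $\phi$ on compacta from every compactly supported initial distribution, a fact first proved in this generality in \cite{KS12}.

\subsection{Initial distributions of unbounded support}\label{sec:ID}
This subsection is not used later. The hypothesis below is implied by condition (ID$'$) of \cite{SE07}, since in the limit-point case the measure $\rho$ built in section \ref{sec:tech} is the usual spectral measure.

\begin{Prop}
Suppose that, for some $s\ge0$, the law of $X_s$ has a density $f$ such that $\int_0^Mf(x)\psi_\gl(x)\,dx$ converges in $L^2(\rho)$, as $M\to\infty$, to a function $g$ with $\liminf_{\gl\downarrow\ulm}g(\gl)>-\infty$. Then the process converges to $\phi$ on compacta.
\end{Prop}

\begin{proof}
We may take $s=0$. For $A\subset[0,z]$ put $\xi_A(\gl):=\int_A\psi_\gl\,dm$, $\xi:=\xi_{[0,z]}$ and $r:=\xi_A(\ulm)/\xi(\ulm)$. Since $e^{-\gl t}\xi_A\in L^2(\rho)$, Lemma \ref{L:expansion} gives $\P\{X_t\in A\}=Z_t\int g\xi_A\,d\rho_t$. There is a constant $C$ with $|g|\le g+C$ near $\ulm$. For each $\gep>0$ we also have $|\xi_A-r\xi|\le\gep\xi$ near $\ulm$. By \eqref{E:laplace},
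\[
\Bigl|\int g\,(\xi_A-r\xi)\,d\rho_t\Bigr|\le\gep\int g\xi\,d\rho_t+\gep\,C\xi(\ulm)+o(1).
\]
Applying \eqref{E:local} to a compactly supported part of $f$ shows that $\liminf_t\int g\xi\,d\rho_t>0$. Divide by this integral, and let $t\to\infty$ and then $\gep\to0$.
\end{proof}

\section{Convergence on $\R^+$}

\subsection{Exchanging two paths}\label{sec:exchange}
Take two independent paths. If the one that starts higher finishes lower, they must have met, and we may exchange their futures at that moment. This compares a path coming down from a distant point $y$ with a path that starts at a fixed point $a$. Weighting the other path by the martingale in \eqref{E:mart} makes the cost of the comparison proportional to $\psi(y)$.

\begin{Lem}\label{L:exchange}
For $a,t>0$ put $D_t(a):=\psi(a)-e^{\ulm t}\,\E_a[\psi(X_t);X_t\le a]$. Then
\begin{equation}\label{E:exchange}
D_t(a)\,q_t(y,x)\le\psi(y)\,q_t(a,x)\qquad(0\le x\le a<y).
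\end{equation}
\end{Lem}

\begin{proof}
Fix $R>y$ and a Borel set $A\subset[0,a]$. Let $Y$ and $Y'$ be independent copies of the killed diffusion, started at $y$ and $a$ respectively, and stopped on reaching $R$. For such a path put
\[
M(Y):=e^{\ulm(t\wedge\tau_R(Y))}\psi(Y_t)\ge0 .
\]
By \eqref{E:mart}, $\E M(Y)=\psi(y)$ and $\E M(Y')=\psi(a)$. The second equality gives
\begin{equation}\label{E:D}
\E[M(Y');Y'_t>a]=\psi(a)-e^{\ulm t}\,\E_a[\psi(X_t);X_t\le a,\ \tau_R>t]\ge D_t(a).
\end{equation}

Let $T$ be the first time at which both paths are alive and equal. Form $(\tilde Y,\tilde Y')$ by exchanging the two paths after $T$, making no change if $T=\infty$. By the strong Markov property of the pair, $(\tilde Y,\tilde Y')$ has the same law as $(Y,Y')$.

On the event $\{Y_t\in A,\ Y'_t>a\}$ both paths are alive, hence continuous, on $[0,t]$, and their order has been reversed. So $T<t$. Neither path has reached $R$ by time $T$, because $Y$ has not been stopped and $Y'\le Y$ until then. Hence $\tilde Y'_t=Y_t\in A$ and $M(\tilde Y)=M(Y')$ on this event. That is,
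\[
\indic\{Y_t\in A\}\cdot M(Y')\,\indic\{Y'_t>a\}\le M(\tilde Y)\cdot\indic\{\tilde Y'_t\in A\}.
\]
Each side is a product of two independent factors. Taking expectations and using \eqref{E:D}, we get
\[
\P_y\{X_t\in A,\ \tau_R>t\}\,D_t(a)\le\psi(y)\,\P_a\{X_t\in A\}.
\]
Let $R\to\infty$. Since $A$ is arbitrary and $q_t$ is continuous, \eqref{E:exchange} follows.
\end{proof}

\subsection{The dichotomy: proof of Theorem \ref{T:main}}\label{sec:dichotomy}
Choose $a>0$ so that $\nu$ is supported on $[0,a]$. The measure $Z_t^{-1}\P_\nu\{X_t\in\cdot\}$ has density
\[
u_t(y):=Z_t^{-1}\int q_t(x,y)\,\nu(dx)
\]
with respect to $m$. By \eqref{E:local}, $u_t\to\nu(\psi)\psi$ uniformly on bounded sets, and $\nu(\psi)>0$.

Suppose that $\izf\phi=\int\psi\,dm$ is infinite. Then $\int u_t\,dm\to\infty$ by Fatou's lemma, while $\int_0^zu_t\,dm$ stays bounded for each $z$. This is escape to infinity.

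Suppose instead that $\int\psi\,dm$ is finite. By \eqref{E:super}, $e^{\ulm t}\,\E_a[\psi(X_t);X_t\le2a]\le\psi(a)$. Hence, by \eqref{E:local},
\[
\frac{D_t(a)}{\psi(a)}\ge1-\frac{\E_a[\psi(X_t);X_t\le a]}{\E_a[\psi(X_t);X_t\le2a]}
\longrightarrow1-\frac{\int_0^a\psi^2\,dm}{\int_0^{2a}\psi^2\,dm}>0 .
\]
Also by \eqref{E:local}, $q_t(a,x)/Z_t$ is bounded for $x\le a$ and large $t$. Lemma \ref{L:exchange} and the symmetry of $q_t$ therefore give constants $C$ and $t_0$ such that
\[
u_t(y)\le C\psi(y)\qquad(y>a,\ t\ge t_0).
\]
By uniform convergence on $[0,a]$ and dominated convergence on $(a,\infty)$, we have $u_t\to\nu(\psi)\psi$ in $L^1(m)$. Thus
\begin{equation}\label{E:survival}
\P_\nu\{\tp>t\}\sim Z_t\,\nu(\psi)\izf\phi ,
\end{equation}
and the conditioned law converges to $\pi$ in total variation. Finally, by the Markov property and Lemma \ref{L:local},
\[
\P_\pi\{X_s\in A\}=\lim_{t\to\infty}\frac{\P_\nu\{X_{t+s}\in A\}}{\P_\nu\{\tp>t\}}
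=\pi(A)\lim_{t\to\infty}\frac{Z_{t+s}}{Z_t}=e^{-\ulm s}\pi(A).
\]
This proves Theorem \ref{T:main}.\qed

\subsection{Proof of Theorem \ref{T:which}}\label{sec:which}
For $\mu>\ulm$ the function $\psi_\mu$ has a first positive zero $R_\mu$. Since $\psi>0$ on $(0,\infty)$, and $\psi_\mu$ and $\psi_\mu'$ are jointly continuous, $R_\mu\to\infty$ as $\mu\downarrow\ulm$. We use the differential equation in the form
\begin{equation}\label{E:flux}
(e^B\psi_\mu')'=2(\kappa-\mu)e^B\psi_\mu .
\end{equation}

Suppose that $\kappa\ge\ulm+2\gep$ on $[a,\infty)$, where $a,\gep>0$. Integrate \eqref{E:flux} over $[a,R_\mu]$ and use $\psi_\mu'(R_\mu)<0$. For $\mu$ slightly larger than $\ulm$ this gives
\[
2\gep\int_a^{R_\mu}\psi_\mu\,dm\le-e^{B(a)}\psi_\mu'(a).
\]
Letting $\mu\downarrow\ulm$, Fatou's lemma shows that $\int_a^\infty\phi<\infty$.

Now suppose that $\kappa\le\ulm-\gep$ on $[a,\infty)$. If $\izf\phi=\infty$, then \eqref{E:flux} with $\mu=\ulm$ shows that $e^B\psi'\to-\infty$. So $\psi'\le-e^{-B}$ eventually, and the positivity of $\psi$ forces $\izf e^{-B}<\infty$. Conversely, if $\izf e^{-B}<\infty$, the scale function is bounded, and the unkilled process started at $2a$ avoids $a$ forever with some probability $c>0$. Then $\P_{2a}\{\tp>t\}\ge ce^{-(\ulm-\gep)t}$. Since $Z_t=O(e^{-\ulm t})$, this rules out \eqref{E:survival}, so $\izf\phi=\infty$.\qed

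\subsection{Proof of Theorem \ref{T:rate}}
If $\izf\phi<\infty$, both limits follow from \eqref{E:survival} and Lemma \ref{L:local}. Assume that $\izf\phi=\infty$. Then the process escapes to infinity, and $K\le\ulm$ by Theorem \ref{T:which}. Since $\infty$ is natural, the probability that the unkilled process started at $y$ reaches a fixed level by time $s$ tends to $0$ as $y\to\infty$. Hence $\P_y\{\tp>s\}\to e^{-Ks}$, and the first limit follows from the Markov property at time $t$.

For the second limit, fix $R>1$ beyond the support of $\nu$, and put $S(t):=\P_R\{\tp>t\}$. By escape, $\P_\nu\{\tp>t,\ \tau_R>t\}=o(\P_\nu\{\tp>t\})$. The strong Markov property then gives
\[
\P_\nu\{\tp>t\}\sim\E_\nu[S(t-\tau_R);\tau_R\le t].
\]
Choose $\mu>\ulm$ with $R_\mu>R$. By \eqref{E:mart}, $\E_\nu[e^{\mu\tau_R};\tau_R<\infty]$ is finite. By the first limit, $S(t-s)/S(t)\to e^{Ks}$. As $S$ is positive and nonincreasing and $K<\mu$, iterating the case $s=1$ gives $S(t-s)\le Ce^{\mu s}S(t)$ for $0\le s\le t$. Dominated convergence yields
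\[
\P_\nu\{\tp>t\}/S(t)\to G(\nu):=\E_\nu[e^{K\tau_R};\tau_R<\infty]>0 .
\]
On $[0,R]$ we have $|\psi_K|\le C'\psi_\mu$, because the two functions have the same initial data. So in \eqref{E:mart} with $\gl=K$, the event $\{\tau_R>t\}$ contributes $O(e^{(K-\mu)t})$. Letting $t\to\infty$ gives $\nu(\psi_K)=\psi_K(R)G(\nu)$. Here $\psi_K(R)\ne0$, since otherwise point masses $\nu$ would show that $\psi_K$ vanishes on $(0,R)$. Thus $G(\nu)/G(\delta_1)=\nu(\psi_K)/\psi_K(1)$.\qed

\section{An example}

Both alternatives occur in the critical case. Take reflected Brownian motion, so that $b=0$ and $p_0=1$. For $c>0$ and $K\ge c/2$, let
\[
\kappa(x):=K+\frac c2\cdot\frac{(c+1)x^2-1}{(1+x^2)^2}\ge0 .
\]
Differentiation shows that $\psi_K(x)=(1+x^2)^{-c/2}$, which is positive. For $\gl>K$ the coefficient in $\psi_\gl''=2(\kappa-\gl)\psi_\gl$ has a negative limit, so $\psi_\gl$ changes sign. Therefore $\ulm=K=\lim_{z\to\infty}\kappa(z)$ and $\phi(x)=(1+x^2)^{-c/2}$.

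By Theorem \ref{T:main}, the conditioned process escapes to infinity when $c\le1$ and converges when $c>1$. For $c=2$ the limit is the Cauchy distribution folded onto $\R^+$. The choice $K=1$ is allowed for both $c=1$ and $c=2$. So the unkilled motion, the limit of $\kappa$ and the value of $\ulm$ do not together determine the outcome.

\section{A technical lemma}\label{sec:tech}

We prove Lemma \ref{L:expansion} by the standard truncation argument, as in \cite[Chapter 9]{CL55}. We use the following form of the regular Sturm--Liouville theorem \cite[Theorem 5.11]{gT12}. On $[0,R]$, with the boundary conditions
\[
(1-p_0)f(0)=\tfrac12p_0f'(0),\qquad f(R)=0,
\]
the operator $-\mL$ has a sequence of simple real eigenvalues $\gl_n$ with no finite accumulation point. The eigenfunctions $\psi_{\gl_n}$ are an orthogonal basis of $L^2([0,R],m)$. The expansion of any $C^2$ function satisfying the boundary conditions converges uniformly.

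\begin{proof}[Proof of Lemma \ref{L:expansion}]
For $R\ge1$ put $\rho^R:=\sum_n\|\psi_{\gl_n}\|^{-2}\delta_{\gl_n}$, with the norm of $L^2([0,R],m)$. By \eqref{E:mart},
\[
\E_x[\psi_{\gl_n}(X_t);\tau_R>t]=e^{-\gl_nt}\psi_{\gl_n}(x)\qquad(x\le R).
\]
The left side is bounded in $t$, so $\gl_n\ge0$. Let $f$ be a compactly supported $C^2$ function satisfying the boundary condition at $0$, and put $\hat f(\gl):=\int f\psi_\gl\,dm$. For large $R$, expanding $f$ gives
\begin{equation}\label{E:trunc}
\E_x[f(X_t);\tau_R>t]=\int e^{-\gl t}\psi_\gl(x)\hat f(\gl)\,\rho^R(d\gl).
\end{equation}

Next we bound $\rho^R$ uniformly in $R$. Let $\Lambda\ge1$ and $0\le\gl\le\Lambda$. By Gronwall's inequality, the vector $(\psi_\gl,\psi_\gl')$ moves by at most $C(e^{C\Lambda x}-1)$ on $[0,x]$, for $x\le1$. Hence there is a small $c>0$, independent of $\Lambda$, such that $\psi_\gl(x)\ge x$ for $x\le\delta:=c/\Lambda$. (On this interval we have $\psi_\gl\ge p_0/2\ge\delta$ if $p_0>0$, and $\psi_\gl'\ge1$ if $p_0=0$.) Bessel's inequality for $\indic_{[0,\delta]}$ then gives
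\[
\rho^R([0,\Lambda])\Bigl(\int_0^\delta x\,m(dx)\Bigr)^2\le m([0,\delta]),
\]
so $\rho^R([0,\Lambda])\le C'\Lambda^3$.

By Helly's selection theorem, $\rho^R$ converges vaguely to a measure $\rho$ along some sequence $R\to\infty$, and $\rho([0,\Lambda])=O(\Lambda^3)$. The integrand in \eqref{E:trunc} is continuous, and is $O(e^{-\gl t/2})$ by \eqref{E:growth}. We may therefore pass to the limit, obtaining $\E_xf(X_t)=\int f(y)q_t(x,y)\,m(dy)$. These functions $f$ determine a signed Radon measure on the state space, which is $[0,\infty)$ if $p_0>0$ and $(0,\infty)$ if $p_0=0$. This proves the formula for the density. Finally $\rho\ne0$, since $\P_1\{\tp>t\}>0$ for small $t$.
\end{proof}

\end{document}
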